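\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ancient ovals for Andrews' flow]{An elementary construction of ancient ovals for Andrews' hypersurface flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lu and Zhou that Andrews' hypersurface flow has non-spherical, strictly convex ancient solutions with $O_{J+1}\times O_{n-J}$ symmetry. The solutions are limits of flows of ellipsoids. The main estimates come from the scalar maximum principle in one space variable, and they need no ellipticity of the speed on the boundary of the positive cone.

\smallskip
\noindent \textbf{Keywords}. Andrews' hypersurface flow, ancient solutions, maximum principle

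\smallskip
\noindent \textbf{MSC (2010)}. 53C44, 35K55, 35B50
\end{abstract}

\maketitle

\section{Introduction}

Ancient ovals for mean curvature flow were obtained by White (\cite{Wh03}) and by Haslhofer and Hershkovits (\cite{HH16}) as limits of longer and longer convex solutions. Lu and Zhou (\cite{LZ21}) carried this construction over to Andrews' flow. Risa and Sinestrari (\cite{RS22}) later treated axially symmetric ovals for speeds which remain smooth and elliptic at cylindrical points. In this article we reprove the existence theorem of \cite{LZ21} under its original hypotheses.

We first fix the setting. Let $n\ge2$, and let $f$ be a smooth, positive, symmetric function on $\Gamma_+^n=(0,\infty)^n$, homogeneous of degree one, with all $\partial f/\partial\lambda_i>0$. Put $f^*(r_1,\dots,r_n)=-f(r_1^{-1},\dots,r_n^{-1})$.

\smallskip
\noindent\textbf{Assumption A}. At least one of the following holds:
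\begin{enumerate}
\item[(A1)] $n=2$;
\item[(A2)] $f$ is convex;
\item[(A3)] $f$ is concave and tends to zero at $\partial\Gamma_+^n$;
\item[(A4)] $f$ and $f^*$ are concave.
\end{enumerate}

\noindent\textbf{Assumption $B_J$}. The function $f$ has a continuous extension to $[0,\infty)^{n-J}\times(0,\infty)^J$ which is positive at the point $(0,\dots,0,1,\dots,1)$ with $J$ ones.

\smallskip
A family of strictly convex hypersurfaces $\Sigma_t=\varphi(S^n,t)\subset\mathbb R^{n+1}$, with outer normal $\nu$ and principal curvatures $\lambda_i>0$, moves by Andrews' flow if
\begin{equation}\label{flow}
\partial_t\varphi=-F\nu,\qquad F=f(\lambda_1,\dots,\lambda_n).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{LZ21}}]\label{main}
Let $1\le J\le n-1$ and let $f$ satisfy Assumptions A and $B_J$. Then \eqref{flow} has a solution $\varphi:S^n\times(-\infty,0)\to\mathbb R^{n+1}$ which is strictly convex, $O_{J+1}\times O_{n-J}$-symmetric and not a shrinking sphere. It becomes singular at $t=0$, where it shrinks to a round point.
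\end{theorem}

We start the approximating flows from ellipsoids, a choice noted in \cite[Remark 4.1(iv)]{LZ21} and used for mean curvature flow in \cite{DH21}. We normalize them as in \cite{Wh03,HH16,LZ21}. A single ellipsoidal barrier then gives all the size estimates, and the few lines of \S\ref{approx} replace the capped cylinders and the successive comparison arguments of \cite[\S4]{LZ21}.

The rest of the article justifies the passage to the limit. The compactness theorem \cite[Theorem 3.1]{LZ21} deduces uniform parabolicity from $C^1$ bounds. That deduction is valid when the $\partial f/\partial\lambda_i$ lie between positive constants, but Assumptions A and $B_J$ do not ensure this. They allow $f=(\sum\lambda_i^2)^{1/2}$, for which cylindrical regions can persist (\cite[\S11]{AMZ13}), so that a limit of strictly convex solutions need not be strictly convex. We therefore bound the curvatures directly. The key observation is that, on the flow of an ellipsoid, the ratio of the speed to the support function is monotone along the profile curve.

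Besides the maximum principle we use three standard facts about closed strictly convex solutions of \eqref{flow} under Assumption A.
\begin{enumerate}
\item[(F1)] Every smooth closed strictly convex hypersurface has a unique maximal evolution. It stays strictly convex, shrinks to a point in finite time, and converges smoothly to a sphere after rescaling (\cite[Theorem 1.1]{An07}).
\item[(F2)] If $f$ is concave, then $\max_{\Sigma_t}H/F$ is nonincreasing, where $H=\sum\lambda_i$ (\cite[\S4]{An94}).
\item[(F3)] If $C^{-1}\le\lambda_i\le C$ on a time interval $[t_1,t_2]$, then each derivative of the second fundamental form is bounded on $[t_1+\epsilon,t_2]$ in terms of $f$, $C$ and $\epsilon$. This is the $C^{2,\alpha}$ estimate of \cite{Kr87}, or of \cite{An04} when $n=2$, followed by Schauder theory (see \cite[Remark 1(2)]{AMZ13}).
\end{enumerate}

\begin{remark}
The evolution equation behind Lemma \ref{mono}(i) goes back to Smoczyk (\cite{Sm98}). The use of the squared profile and of long self-similar barriers in \S\ref{sec convex} is modeled on work of Angenent, Daskalopoulos and Sesum (\cite{ADS19}). The computation for $n=2$ in \S\ref{curv} is a rotationally symmetric form of the pinching estimate in \cite{An10}.
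\end{remark}

\section{Monotonicity for Andrews' flow of ellipsoids}

Put $k=n-J$. After a linear change of time, the value of $f$ in Assumption $B_J$ is $1$. That assumption rules out (A3). Moreover (A2) makes $f^*$ concave, since $-f^*$ is then an increasing convex function of the convex functions $1/r_i$. Hence \emph{either $n=2$ or $f^*$ is concave}. Define
\[
G(x,p)=f(x,\underbrace{p,\dots,p}_{k-1},\underbrace{1,\dots,1}_{J}),\qquad g(x)=G(x,x)-1,\qquad \gamma=G(1,1).
\]
The function $g$ is continuous and strictly increasing, $g(0)=0$, and
\begin{gather}
1\le G(x,p)\le 1+g(\max\{x,p\}),\label{Gup}\\
G(x,p)\ge1+g(\alpha)\quad\text{if}\quad \frac1x+\frac{k-1}p\le\frac k\alpha.\label{Glow}
\end{gather}
For $k=1$, \eqref{Glow} is just monotonicity. Otherwise it follows from the concavity of $f^*$ by averaging over permutations of the first $k$ variables.

\subsection{Symmetric hypersurfaces}

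Let $\Sigma\subset\{(y,z)\in\mathbb R^{J+1}\times\mathbb R^k\}$ be closed, strictly convex and $O_{J+1}\times O_k$-symmetric. Let $\theta\in[0,\pi/2]$ be the angle between $\nu$ and $\mathbb R^{J+1}$. We call $\theta=0$ the \emph{waist} and $\theta=\pi/2$ the \emph{tip}. The support function $h(\theta)$ is smooth and even about both endpoints. We put $B=h(0)=\max|y|$ and $A=h(\pi/2)=\max|z|$. The principal radii are
\[
r_0=h''+h,\quad r_y=\frac{|y|}{\cos\theta}=h-h'\tan\theta,\quad r_z=\frac{|z|}{\sin\theta}=h+h'\cot\theta,
\]
with multiplicities $1$, $J$ and $k-1$. We use the function $r_z$ also when $k=1$. Set
\[
x=r_y/r_0,\qquad p=r_y/r_z,\qquad\text{so that}\qquad F=G(x,p)/r_y .
\]

Write $\Sigma$ as $|y|^2=q(s)$, where $s=|z|^2\in[0,A^2]$. As a function of $|z|$, the profile $u=|y|$ satisfies $\dot u=-\tan\theta$, $u\dot u=-p|z|$ and $x=-u\ddot u\cos^2\theta$. Therefore
\begin{equation}\label{xp}
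p=-q_s,\qquad \tan^2\theta=\frac{sp^2}q,\qquad x=(p+2sp_s)\cos^2\theta+\sin^2\theta .
\end{equation}
In particular $x=p$ at the waist and $x=1$ at the tip. We write $p_0$ and $G_0=1+g(p_0)$ for the values of $p$ and $G$ at the waist. Up to reparametrization, \eqref{flow} is the equation $h_t=-F$, or $u_t=-F/\cos\theta$. Since $hr_y=q+sp$, we obtain
\begin{equation}\label{qt}
q_t=-2G(x,p),\qquad \frac Fh=\frac{G(x,p)}{q+sp}.
\end{equation}

An ellipsoid is a linear function $q=B^2-bs$. On it $p=b$, $x=b+(1-b)\sin^2\theta$ and $q+sp=B^2$. If $b\le1$, it follows that $p\le x\le1$, that $G\le\gamma$, and that $F/h$ is nondecreasing in $\theta$.

\subsection{Preserved inequalities}

From now on $\Sigma_t$, $t_b\le t<0$, is a maximal solution of \eqref{flow} which starts from a dilate of the ellipsoid $|y|^2+b|z|^2=1$, where $0<b<1/4$. By (F1) it is symmetric and shrinks to the origin.

\begin{lemma}\label{mono}
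\textup{(i)} $F/h$ is nondecreasing in $\theta$, and $(h/F)_t\ge-2$ at the tip.

\textup{(ii)} $A/B$ is nonincreasing in $t$, and $h'\ge0$. Hence $B\le h\le A$, $r_y\le h\le r_z$ and $p\le1$.

\textup{(iii)} If $f^*$ is concave, then $r_0\le r_z\le B/p_0$.
\end{lemma}

\begin{proof}
(i) Regard $F$ as a function of $(r_0,r_y,r_z)$, with partial derivatives $-a_0,-a_y,-a_z\le0$, and let
\[
\mathcal Lv=a_0(v''+v)+a_y(v-v'\tan\theta)+a_z(v+v'\cot\theta).
\]
Then $F_t=\mathcal LF$, and $\mathcal Lh=F$ by homogeneity. So $w=h/F$ satisfies
\[
w_t=a_0w''+a_1w'-2,\qquad a_1=2a_0F'/F-a_y\tan\theta+a_z\cot\theta .
\]
Thus $w'$ solves a linear parabolic equation with zeroth order coefficient $a_1'$. This coefficient is bounded above on compact time intervals, because $a_y'$ and $a_z'$ vanish at the endpoints. Since $w'=0$ at the endpoints and $w'\le0$ initially, $w'\le0$ for all time. In particular $w$ is smallest at the tip, where $w_t=(a_0+a_y)w''-2\ge-2$.

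(ii) By (i), $\partial_t(\log h)'=-(F/h)'\le0$. By (F1), $(\log h)'\to0$ as $t\to0$.

(iii) In the variable $\zeta=\cos\theta$ we have
\[
r_z=h-\zeta h_\zeta,\qquad r_y=r_z+h_\zeta/\zeta,\qquad D:=r_0-r_z=(1-\zeta^2)h_{\zeta\zeta}.
\]
Hence $(r_z)_\zeta=-\zeta D/(1-\zeta^2)$ and $(r_y)_\zeta=D/\zeta-h_\zeta/\zeta^2$. We know that $D\le0$ initially, at the waist and at the tip, and that $h_\zeta\le0$. At a positive interior maximum of $D$,
\[
(r_0)_{\zeta\zeta}\le(r_z)_{\zeta\zeta}=-\frac{(1+\zeta^2)D}{(1-\zeta^2)^2}<0,\qquad
(r_y)_{\zeta\zeta}=-\frac{D+h_{\zeta\zeta}}{\zeta^2}+\frac{2h_\zeta}{\zeta^3}<0 .
\]
As $F$ is convex and decreasing in the radii, $D_t=-(1-\zeta^2)F_{\zeta\zeta}<0$ there. So $D\le0$ for all time. Then $(r_z)_\zeta\ge0$, and $r_z$ is largest at the waist.
\end{proof}

\section{Strict convexity estimate for Andrews' flow}\label{sec convex}

We rescale so that the waist has radius one:
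\[
\tau=-\log B^2,\qquad \sigma=s/B^2\in[0,A^2/B^2],\qquad V(\sigma,\tau)=1-q/B^2 .
\]
Then $V_\sigma=p$ and $sp_s=\sigma V_{\sigma\sigma}$. Also $V=0$ at the waist, $V=1$ at the tip, and $V=b\sigma$ initially. Since $(B^2)_t=-2G_0$, equation \eqref{qt} and Lemma \ref{mono}(i) give
\begin{equation}\label{Vt}
V_\tau=\frac{G}{G_0}-(1-V+\sigma p)\ge0 .
\end{equation}
In particular $p_0=V_\sigma(0,\tau)$ is nondecreasing. No constant below depends on $b$.

\begin{theorem}\label{waist}
There is a constant $T$, and for each $L\ge1$ a constant $c(L)>0$, with the following property. If $A\le LB$ at time $\tau_0$, then $p_0\ge c(L)$ for $\tau\ge\tau_0+T$.
\end{theorem}

The idea is to compare $V$ with the lines $\alpha\sigma-g(\alpha)$, which are subsolutions of the equation in \eqref{Vt} when $G_0=1$. We first show that $V$ lies almost above them. If $G_0$ stayed close to $1$, then $V$ would rise strictly above one of them and keep rising, although $V=0$ at the waist.

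\subsection{Comparing with lines}

Let $\Psi(\xi)=(e^{N\xi}-1)/N$ for $\xi\ge0$. We have $\Psi\ge\xi$, $\Psi''\ge N$ and $\xi\Psi'\ge\Psi\log(1+N\Psi)$. So we can fix $N$ such that
\begin{equation}\label{Psi}
\xi\Psi'-\Psi\ge\xi^2\ \text{ everywhere},\qquad \xi\Psi'-\Psi\ge\gamma\ \text{ where }\Psi\ge\tfrac12 .
\end{equation}
Fix $K$ with $\Psi'+2\xi\Psi''+2\xi\Psi'^2\le1+K\xi$ on $[0,2]$. For small $\ell>0$ define
\begin{equation}\label{beta}
\beta(\ell)=\min_{\ell\le\mu\le g(1)}\frac{g^{-1}(\mu)}{1+K\sqrt\mu}.
\end{equation}
This function is positive and nondecreasing, and $\beta(\ell)\le g^{-1}(\ell)\to0$ as $\ell\to0$.

\begin{lemma}\label{lines}
Suppose that $A\le LB$ at time $\tau_0$. If $\ell$ is small enough in terms of $L$, then $V\ge\beta(\ell)\sigma-\ell$ for all $\tau\ge\tau_0$.
\end{lemma}

\begin{proof}
Take $\ell\le1$ so small that $\beta=\beta(\ell)$ satisfies $\Psi(\beta L^2)\le1$ and $\beta(1+2K)\le1$. By \eqref{Vt} it suffices to treat $\tau=\tau_0$. Suppose that the inequality fails at $(\sigma_0,\tau_0)$, and consider
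\[
W=V+\ell-\Psi(\xi),\qquad \xi=\beta\sigma,\qquad \sigma\ge\sigma_0,\quad\tau\le\tau_0 .
\]
By \eqref{Vt} the inequality fails at $\sigma_0$ at all earlier times too, so $W<0$ there. In particular $b\sigma+\ell<\beta\sigma$ at $\sigma_0$, and hence for all $\sigma\ge\sigma_0$. Thus $W<0$ initially. On the other hand $W>0$ at the tip at time $\tau_0$.

Consider a zero of $W$ at the first time when there is one. It is a spatial maximum with $\sigma>\sigma_0$, so $p\ge\beta\Psi'$. Also $\xi\le\Psi=V+\ell\le2$. If the point is not the tip, then $p=\beta\Psi'$ and
\[
p+2sp_s\le\beta(\Psi'+2\xi\Psi'')\le1 .
\]
So $x\le1$, whether or not the point is the tip. As $p\le1$, \eqref{Vt} yields
\[
\gamma\ge G\ge1-V+\sigma p\ge1+\ell+\xi\Psi'-\Psi .
\]
By \eqref{Psi} we get $V<\Psi<1/2$ and $\mu:=\ell+\xi^2\le G-1\le g(1)$. The point is therefore not the tip, and $\sin^2\theta\le\sigma p^2/(1-V)\le2\beta\xi\Psi'^2$. Now \eqref{xp} and \eqref{Gup} give
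\[
g^{-1}(\mu)\le\max\{x,p\}\le\beta(1+K\xi)<\beta(1+K\sqrt\mu),
\]
which contradicts \eqref{beta}.
\end{proof}

\subsection{Proof of Theorem \ref{waist}}

Put
\[
\varepsilon=\frac1{k(2k+1)12^{k+1}},\qquad \eta=\frac{\varepsilon}{6\cdot3^k},\qquad T=\frac2\eta .
\]

\noindent\emph{Step 1. Choice of a line.}
Let $\beta_j=\beta(2^{-j})$ and $\delta_j=1-\beta_j/\beta_{j-1}\in[0,1)$. Since $\beta_j\to0$, the series $\sum\delta_j$ diverges. So there are arbitrarily large $i$ with $\eta\delta_i\ge K2^{(1-i)/2}$. Choose $j\ge i$ which maximizes $2^{-j}\delta_j$. Then $\delta_j\ge\delta_i>0$ and $\delta_{j+1}\le2\delta_j$. Set
\[
\ell=2^{-j},\qquad \alpha=g^{-1}(\ell),\qquad d=\delta_j\beta_j\le\alpha .
\]
We take $i$ so large that $\alpha L^2\le1/2$ and that Lemma \ref{lines} applies to $\ell/2$, $\ell$ and $2\ell$. These choices depend only on $f$, $J$ and $L$.

Because $\beta_j<\beta_{j-1}$, the minimum defining $\beta_j$ is attained at some $\mu<2\ell$. Hence $\beta_j\le\alpha\le\beta_j(1+K\sqrt{2\ell})\le\beta_j+\eta d$. Together with $\beta_{j+1}\ge\beta_j-2d$ and $\beta_{j-1}\ge\beta_j+d$, this gives
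\[
\beta_{j+1}\ge\alpha-3d,\qquad \beta_j\ge\alpha-\eta d,\qquad \beta_{j-1}\ge\alpha+d/2 .
\]
We measure the height of $V$ above the line $\alpha\sigma-\ell$ by
\[
\psi=(V-\alpha\sigma+\ell)/\ell,\qquad\text{as a function of }\rho=\sigma d/\ell\text{ and }\tau\ge\tau_0 .
\]
Then $\psi=1$ at the waist and $\psi>1$ at the tip. The three cases of Lemma \ref{lines} give
\begin{equation}\label{three}
\psi\ge\max\left\{\tfrac12-3\rho,\ -\eta\rho,\ \tfrac12\rho-1\right\}.
\end{equation}
We shall show that $g(p_0)>\eta\ell$ at time $\tau_0+T$, which proves the theorem. Suppose not. Then $G_0\le1+\eta\ell$ throughout $[\tau_0,\tau_0+T]$.

\smallskip
\noindent\emph{Step 2. The speed at a minimum.}
Suppose that $\psi-\kappa\rho^{-k}$ has an interior local minimum in $\rho$, where either $\kappa=0$, or $\kappa=\varepsilon$ and $\rho\ge1/12$. We claim that at this point
\begin{equation}\label{rise}
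\psi_\tau\ge\psi+k\kappa\rho^{-k}-2\eta .
\end{equation}
Indeed, let $\omega=k\kappa d\rho^{-k-1}$, so that $(2k+1)\omega\le\alpha\le1/2$. We have
\[
p=\alpha+d\psi_\rho=\alpha-\omega,\qquad
p+2sp_s=p+2d\rho\psi_{\rho\rho}\ge\alpha+(2k+1)\omega .
\]
The last number is at most $1$, so by \eqref{xp} it is also a lower bound for $x$. Therefore
\[
\frac1x+\frac{k-1}p\le\left(\frac1\alpha-\frac{(2k+1)\omega}{2\alpha^2}\right)+\left(\frac{k-1}\alpha+\frac{k\omega}{\alpha^2}\right)\le\frac k\alpha .
\]
By \eqref{Glow} we get $G\ge1+\ell$, and so $G/G_0\ge1+\ell-2\eta\ell$. Since $V-\sigma p=\ell(\psi-1-\rho\psi_\rho)$, the claim follows from \eqref{Vt}.

\smallskip
\noindent\emph{Step 3. The contradiction.}
By \eqref{three}, any point with $\psi<1/4$ satisfies $1/12<\rho<3$, and it is not the tip. Also $\varepsilon\rho^{-k}<1/8$ for $\rho\ge1/12$. As long as $\min\psi<1/8$, the quantity
\[
m(\tau)=\min_{\rho\ge1/12}(\psi-\varepsilon\rho^{-k})
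\]
therefore lies in $(-1/2,1/8)$ and is attained at such a point. By \eqref{three} and \eqref{rise}, it increases at rate at least $-3\eta+6\eta-2\eta=\eta$. Hence $\psi\ge1/8$ everywhere by time $\tau_0+1/\eta$, and this persists by \eqref{Vt}.

Now consider $\min\psi$, which is at most $1$. It is not attained at the tip. It is not attained at the waist either, since $p_0<\alpha$ gives $\psi_\rho<0$ there. By \eqref{rise} with $\kappa=0$, after time $\tau_0+1/\eta$ it increases at rate at least $1/8-2\eta\ge\eta$. So it exceeds $1$ at time $\tau_0+T$, a contradiction. \qed

\section{Construction of ancient solutions}

\subsection{The approximate ancient solutions}\label{approx}

Along the flow the ratio $A/B$ goes from $b^{-1/2}>2$ to $1$. We rescale parabolically so that
\begin{equation}\label{norm}
A(-1)=2B(-1).
\end{equation}
Since $(B^2)_t=-2G_0\in[-2\gamma,-2]$, we have
\begin{equation}\label{B}
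2|t|\le B(t)^2\le2\gamma|t| .
\end{equation}
Fix a time $t_0$. By convexity $\Sigma_{t_0}$ encloses the set $|y|/B(t_0)+|z|/A(t_0)\le1$. It therefore encloses the initial member of the family of ellipsoids
\[
q=\tfrac12B(t_0)^2-2\gamma(t-t_0)-\frac{B(t_0)^2}{A(t_0)^2}\,s,\qquad t\ge t_0 .
\]
These satisfy $q_t=-2\gamma\le-2G$, so they stay inside $\Sigma_t$ by the maximum principle for support functions. At $t=\vartheta t_0$, where $\vartheta=1-\frac1{4\gamma}$, their constant term is at least $B(t_0)^2/4$ by \eqref{B}. Thus $A(t_0)\le2A(\vartheta t_0)$. Iterating and using \eqref{norm} and \eqref{B}, we find $M=M(\gamma)$ with
\begin{equation}\label{A}
A(t)\le M|t|^M\qquad\text{for }t_b\le t\le-1 .
\end{equation}
Since $A(t_b)=b^{-1/2}B(t_b)\ge b^{-1/2}$, it follows that $t_b\to-\infty$ as $b\to0$.

\subsection{Curvature bounds}\label{curv}

Fix $R>1$ and let $b$ be small. In this subsection $c$ and $C$ denote positive constants which may depend on $R$ but not on $b$. We show that
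\begin{equation}\label{bounds}
c\le\lambda_i\le C\qquad\text{for }-R\le t\le-1/R .
\end{equation}
On $[-R-1,-1/R]$ we have $c\le B\le h\le A\le C$ by \eqref{B} and \eqref{A}. We also have $p_0\ge c$ there. To see this, apply Theorem \ref{waist} at the time $t=-\gamma e^T(R+1)$. At that time $A/B\le C$, and by \eqref{B} the variable $\tau$ grows by at least $T$ before $t=-R-1$.

\smallskip
\noindent\emph{Upper bound.}
By Lemma \ref{mono}(i), $w(t):=\min_\theta h/F$ equals $-A/A_t$, and $w(t-t')\le w(t)+2t'$ for $t'\ge0$. Hence
\[
C\ge\log\frac{A(t-1)}{A(t)}\ge\int_0^1\frac{dt'}{w(t)+2t'}=\frac12\log\Big(1+\frac2{w(t)}\Big),
\]
and so $F\le C$. It remains to note that $H\le nF$. If $n=2$, this holds because $F\ge f(0,\max\lambda_i)=\max\lambda_i$. If $f$ is convex, symmetry gives $F\ge\gamma H/n$. If $f$ is concave, it follows from (F2), since $H\le n/r_y\le nF$ on the initial ellipsoid.

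\smallskip
\noindent\emph{Lower bound.}
If $f^*$ is concave, Lemma \ref{mono} bounds all the radii by $B/p_0\le C$.

Otherwise $n=2$ and $G=1+g(x)$. The radii are $r_y\le A$ and $r_y/x$, so we only need $x\ge c$. By \eqref{Vt}, $1+g(x)\ge(1+g(p_0))(1-V)$. Thus there is $x_*\in(0,1/2)$, independent of $b$, such that $x\le x_*$ implies $V\ge c$. Convexity then gives $\tan\theta\ge(B-|y|)/|z|\ge c$. A spatial minimum of $x$ with $x\le x_*$ is therefore interior, and there $p_t=2G_s=0$ and $p_{st}=2G_{ss}\ge0$. By \eqref{xp},
\[
1-x=(1-p-2sp_s)\,\frac q{q+sp^2}.
\]
Differentiating in $t$ at the minimum, we get $x_t\ge2(1-x)G\sin^2\theta/q\ge c$. So $x\ge\min\{x_*,c\}$ after one unit of time, that is, for $t\ge-R$. This proves \eqref{bounds}.

\subsection{Passing to the limit}

By \eqref{bounds} and (F3), the support functions converge along a sequence $b\to0$, smoothly on compact subsets of $S^n\times(-\infty,0)$. The limit is symmetric, has positive principal radii and solves $h_t=-F$. After a tangential reparametrization it is a strictly convex ancient solution of \eqref{flow}. By \eqref{norm} it is not a shrinking sphere. For $t\ge-1$ it satisfies $A\le2B\le\sqrt{8\gamma|t|}$, so it shrinks to the origin at time $0$, and by (F1) this point is round. Theorem \ref{main} is proved. \qed

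\end{document}
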